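\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\definition}[1]{{\it #1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hcf}{hcf}

\begin{document}

\title{Birational classification of quiver moduli by Euclid's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h$ be the highest common factor of the entries of a Schur root
$\alpha$ and put $p=1-\langle\alpha,\alpha\rangle/h^{2}$. Schofield
proved that classifying representations of dimension vector $\alpha$ is
birationally the same problem as classifying $p$-tuples of $h$ by $h$
matrices under conjugation. We give a short proof, for all quivers and in
all characteristics, which carries out Euclid's algorithm on the entries
of $\alpha$ by row and column operations. The proof applies more
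generally to bimodules over finite dimensional algebras.
\end{abstract}

\section{Introduction}
\label{Intro}

Section \ref{terms} explains the notation used in this introduction.

Let $\alpha$ be a Schur root for a quiver $Q$. The moduli spaces of
stable representations of dimension vector $\alpha$ constructed by King
\cite{King} all have the same function field, and one wishes to identify
it. Le Bruyn and Schofield \cite{leBSch} showed that it is stably
isomorphic to a field of invariants of tuples of matrices. Schofield then
removed the word ``stably''. His result, theorem 6.3 of \cite{Sch}, says
more precisely that $\alpha$ is reducible to matrix normal form, and this
is the theorem we prove here.

The proof in \cite{Sch} has three parts. Generalised Kronecker quivers
are treated by a homological construction. The theory of general
representations and of the canonical decomposition is then used to build
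each Schur root from two smaller ones. The resulting quivers with two
vertices need a further induction, using reflection functors, duality and
a comparison of equivariant vector bundles by means of central simple
algebras. Derksen and Weyman \cite{DW} have given another approach to the
canonical decomposition, which bears on the second part, but I know of no
earlier proof that departs from this plan.

We shall use none of that theory. We regard the space of representations
as a bimodule over the algebra $A=\prod_{v}M_{\alpha(v)}(k)$ and repeat a
single operation. We find a rectangular matrix that depends equivariantly
on the representation, put it in normal form, and replace $A$ by the
subalgebra that preserves this normal form. If the matrix is $m$ by $n$
with $m\leq n$, then two simple modules of dimensions $m$ and $n$ are
replaced by simple modules of dimensions $m$ and $n-m$. This is a step of
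Euclid's algorithm, so we end with an algebra having one simple module,
of dimension $h$. Its unit group is an extension of $Gl_{h}$ by a
unipotent group, which is removed by linear algebra. Real, isotropic and
non-isotropic roots are all treated alike, and so are quivers with and
without oriented cycles.

Section \ref{geometry} introduces a class of subvarieties, called cells,
that is preserved by this operation. Section \ref{one} treats algebras
with one simple module, section \ref{euclid} contains the reduction step,
and section \ref{finally} draws the conclusions.

The operation itself is classical. It is the edge reduction in the theory
of matrix problems \cite{Drozd}, \cite{CB}, and the removal of the
unipotent group corresponds to regularisation. The closest model for our
argument is Belitskii's algorithm \cite{Bel}, in the form given by
Sergeichuk \cite{Ser}. That algorithm works through the blocks of a
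matrix in order, and on meeting a block that is acted on by conjugation
it extracts eigenvalues, which is not a rational operation. What is added
here is lemma \ref{lem:edge}: for a Schur root one can always leave such
blocks untouched and find a rectangular matrix beyond them. An induction
of Euclidean type also underlies the work of King and Schofield \cite{KS}
on vector bundles over curves. Other debts are noted where they arise.
Our method does not answer the stronger question about free algebras
raised in the introduction to \cite{Sch}.

\section{Terminology}
\label{terms}

Everything in this section is standard. The field $k$ is algebraically
closed, of any characteristic.

Let $Q$ be a finite quiver and $\alpha$ a dimension vector. The group
$Gl_{\alpha}=\prod_{v}Gl_{\alpha(v)}$ acts on the space
\begin{equation*}
R(Q,\alpha)=\bigoplus_{v\rightarrow w}\Hom(k^{\alpha(v)},k^{\alpha(w)}),
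\end{equation*}
which has one summand for each arrow. A point $x$ defines a
representation $R_{x}$, and the orbits are the isomorphism classes. The
Euler form satisfies
$\langle\alpha,\alpha\rangle=\dim Gl_{\alpha}-\dim R(Q,\alpha)$. We call
$\alpha$ a \definition{Schur root} if $\End(R_{x})=k$ for some $x$. A
moduli space for $\alpha$ contains, as a dense open subset, a geometric
quotient of an open subset of $R(Q,\alpha)$, so its function field is
$k(R(Q,\alpha))^{Gl_{\alpha}}$.

Put $h=\hcf_{v}(\alpha(v))$ and $p=1-\langle\alpha/h,\alpha/h\rangle$,
and let $Gl_{h}$ act on $M_{h}=M_{h}(k)$ and on $M_{h}^{p}$ by
conjugation. Following \cite{Sch}, we call $\alpha$ \definition{reducible
to matrix normal form} if there is an affine variety $Y$ with a free
action of $PGl_{h}$, equivariantly birational to $M_{h}^{p}$, and a
family of representations over $Y$ with three properties. A general
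representation of dimension vector $\alpha$ is isomorphic to a member of
the family. Two members are isomorphic exactly when they lie over the
same orbit. Lastly, $Gl_{h}$ acts compatibly on the vector bundle at each
vertex with weight $1$, meaning that a scalar $\lambda$ acts on the
fibres as multiplication by $\lambda$.

Algebras and bimodules are finite dimensional over $k$, and subalgebras
contain $1$. Given an algebra $A$ with radical $J$, we choose a
Wedderburn decomposition
\begin{equation*}
A=S\oplus J,\qquad S=\End(V_{1})\times\dots\times\End(V_{r}).
\end{equation*}
We write $e_{i}$ for the identity of $\End(V_{i})$, call the numbers
$n_{i}=\dim V_{i}$ the \definition{sizes} of $A$, and put
$h(A)=\hcf_{i}(n_{i})$. The unit group $G=A^{*}$ is the semidirect
product of $U=1+J$ and $L=S^{*}$. The simple $A$-bimodules are the spaces
$\Hom(V_{a},V_{b})$, and $J$ annihilates them on both sides. Every
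$S$-bimodule is semisimple.

The group $G$ acts on any bimodule by $g\cdot x=gxg^{-1}$. We put
\begin{equation*}
[g,x]=gx-xg,\qquad A_{x}=\{g\in A:[g,x]=0\},\qquad J_{x}=A_{x}\cap J.
\end{equation*}
The stabiliser of $x$ is the unit group of the algebra $A_{x}$, and it
spans $A_{x}$. We call $x$ a \definition{Schur point} if $A_{x}=k$.

\section{Birational geometry}
\label{geometry}

To \definition{shrink} an irreducible variety with a group action is to
replace it by a non-empty invariant open subset.

Let $G$ act on an irreducible variety $X$ and let $H$ be a closed
subgroup. An \definition{$H$-slice} of $X$ is a non-empty $H$-invariant
locally closed subvariety $Y$ such that $G\times^{H}Y\rightarrow X$ is an
open immersion. A slice remains one after shrinking, and a slice of a
slice is a slice. If there is an equivariant morphism $X\rightarrow G/H$,
then its fibre $Y$ over the base point is an $H$-slice, since
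$X\cong G\times^{H}Y$.

Now let $M$ be an $A$-bimodule and $X$ a non-empty $G$-invariant subset.
Given a chain of sub-bimodules
\begin{equation*}
M=F_{0}\supseteq F_{1}\supseteq\dots\supseteq F_{\ell}=0,
\end{equation*}
let $X_{j}$ be the image of $X$ in $M/F_{j}$, and let $P_{j}$ be the
preimage of $X_{j-1}$ in $M/F_{j}$. We call $X$ a \definition{cell} if,
for some chain, every $X_{j}$ is locally closed and every step
$j=1,\dots,\ell$ is of one of two kinds: either $X_{j}$ is open in
$P_{j}$, and the step is \definition{free}, or
$X_{j}\rightarrow X_{j-1}$ is an isomorphism, and the step is
\definition{bound}. In other words, each block of coordinates is either
generic or a function of the earlier blocks.

The varieties $X_{j}$ are then smooth and irreducible and the projections
between them are open, so a cell remains a cell after shrinking. It also
remains one when the chain is refined. Indeed, inserting a sub-bimodule
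divides a free step into two free steps, because projections are open,
and divides a bound step into two bound steps, because the graph of a
morphism on $X_{j-1}$ projects to another such graph.

We call a cell \definition{prepared} if its chain is a composition series
and the dimensions of
\begin{equation}
\label{eq:dims}
J_{x}\qquad\text{and}\qquad A_{x}\cap(ke_{1}+\dots+ke_{r}+J)
\end{equation}
are constant on each $X_{j}$. These dimensions are upper semicontinuous
and $G$-invariant, so any cell can be prepared by refining and shrinking.
For a prepared cell we write $B_{j}$ for the simple bimodule
$F_{j-1}/F_{j}$ and fix splittings of $S$-bimodules
$M/F_{j}=M/F_{j-1}\oplus B_{j}$. Thus $P_{j}=X_{j-1}\times B_{j}$ as an
$L$-variety.

\begin{lemma}
\label{lem:cell}
Let $X$ be a prepared cell.
\begin{enumerate}
\item Each $X_{j}$ is $L$-isomorphic to an open subset of a linear
representation of $L$.
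\item Let $\tilde{x}\in P_{j}$ lie over $x\in X_{j-1}$. The subspace
$N_{j}(x)=[J_{x},\tilde{x}]$ of $B_{j}$ depends only on $x$, and these
subspaces form a $G$-invariant subbundle $N_{j}$ of the trivial bundle
over $X_{j-1}$ with fibre $B_{j}$.
\item The orbit of $\tilde{x}$ under $1+J_{x}$, the stabiliser of $x$ in
$U$, is $\tilde{x}+N_{j}(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $j$, the projection from $X_{j}$ to the sum of the
$B_{i}$ over the free steps $i\leq j$ is an open immersion. This gives
the first part.

If $u\in J_{x}$ then $[u,\tilde{x}]$ lies in $B_{j}$, and it depends only
on $u$ and $x$ since $J$ annihilates $B_{j}$. The spaces $J_{x}$ form a
vector bundle over $X_{j-1}$. Taking $\tilde{x}$ in $X_{j}$ shows that
$\dim N_{j}(x)=\dim J_{x}-\dim J_{\tilde{x}}$ is constant. So $N_{j}$ is
a subbundle, and it is invariant by its definition. Finally,
\begin{equation*}
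(1+u)\cdot\tilde{x}=\tilde{x}+[u,\tilde{x}](1+u)^{-1}
=\tilde{x}+[u,\tilde{x}].\qedhere
\end{equation*}
\end{proof}

The next lemma will show that one of the bundles $N_{j}$ is zero. Like
lemma 3.1 of \cite{Sch}, it is a divisibility statement for the rank of
an equivariant bundle, but it needs only a count of weights.

\begin{lemma}
\label{lem:rank}
Let $W$ be a linear representation of $L$ on which the centre of $L$ acts
trivially, and let $W^{\circ}$ be a non-empty invariant open subset. Let
$B=\Hom(V_{a},V_{b})$ with $a\neq b$. Then an $L$-invariant subbundle $N$
of $W^{\circ}\times B$ is zero or the whole bundle.
\end{lemma}
\begin{proof}
Let $d$ be the rank of $N$ and let $w=\dim W$. The polynomial maps
$f\colon W\rightarrow B$ such that $f(x)\in N(x)$ for all
$x\in W^{\circ}$ form a $k[W]$-module of rank $d$. Let $E_{t}$ be the
space of those of degree at most $t$. Homogenising makes
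$\bigoplus_{t}E_{t}$ a finitely generated graded module of rank $d$ over
a polynomial ring in $w+1$ variables. So for large $t$, $\dim E_{t}$ is a
polynomial of the form $d\,t^{w}/w!+(\text{lower terms})$, and its $w$th
difference is $d$. It is therefore enough to show that
$\dim B=n_{a}n_{b}$ divides every $\dim E_{t}$.

The group $L$ acts on $E_{t}$, and a central element $(\lambda_{i})$ acts
as $\lambda_{b}/\lambda_{a}$. Hence a weight of the diagonal torus in
$E_{t}$ is a list of vectors $\mu_{i}\in\mathbb{Z}^{n_{i}}$ in which the
entries of $\mu_{a}$ have sum $-1$ and those of $\mu_{b}$ have sum $1$.
If a vector is fixed by a cyclic shift of order $m$, then $m$ divides the
sum of its entries. So the group
$\mathbb{Z}/n_{a}\times\mathbb{Z}/n_{b}$ of cyclic permutation matrices
in $Gl(V_{a})\times Gl(V_{b})$ permutes the weight spaces of $E_{t}$
freely, and $n_{a}n_{b}$ divides $\dim E_{t}$.
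\end{proof}

\section{Algebras with one simple module}
\label{one}

In this section $r=1$, so that $S=M_{h}$, $L=Gl_{h}$ and every simple
bimodule is $M_{h}$. We shall build an $L$-slice of a cell one step at a
time, by choosing complements to the bundles $N_{j}$. For $h=1$ this is
in the spirit of Miyata's theorem on triangular actions \cite{Miyata}.
For larger $h$ we add Procesi's device of diagonalising the first matrix
\cite{Procesi} and an explicit case of the no-name lemma \cite{BK}.

If $x\in M_{h}$ has distinct eigenvalues then
$M_{h}=k[x]\oplus[x,M_{h}]$; in an eigenbasis for $x$ the summands are
the diagonal matrices and the matrices with zero diagonal. Let
\begin{equation*}
Z=\{(x,z):x\text{ has distinct eigenvalues},\ z\in[x,M_{h}]\},
\end{equation*}
an irreducible variety of dimension $2h^{2}-h$. We call an irreducible
$L$-variety \definition{elementary} if it is $L$-birational to a point,
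to $M_{h}\times\mathbb{A}^{s}$ or to $Z\times\mathbb{A}^{s}$ for some
$s\geq0$. Here and below $L$ acts trivially on $\mathbb{A}^{s}$.

\begin{lemma}
\label{lem:elem}
Let $Y$ be an elementary variety.
\begin{enumerate}
\item Let $N$ be an invariant subbundle of $Y\times M_{h}$. After
shrinking $Y$, it has an invariant complement whose total space is
elementary.
\item Suppose that $\dim Y=ph^{2}$ for an integer $p$ and that every
point of $Y$ has stabiliser $k^{*}$. Then $Y$ is $L$-birational to
$M_{h}^{p}$, and $p\geq2$ if $h>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a remark. Suppose that the values of some equivariant
morphisms $Y\rightarrow M_{h}$ span $M_{h}/N(y)$ at one point $y$. After
shrinking, a subset of them gives a basis of $M_{h}/N(y)$ at every point.
This subset spans an invariant complement to $N$ that is $L$-isomorphic
to $Y\times\mathbb{A}^{t}$ for some $t$.

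If $Y$ is birational to $Z\times\mathbb{A}^{s}$, the remark applies to
the matrices $x^{i}$ and $x^{i}zx^{l}$, since these span $M_{h}$ when $x$
is diagonal and no off-diagonal entry of $z$ vanishes.

Next suppose that $Y$ is open in $M_{h}\times\mathbb{A}^{s}$ and that its
first coordinate $x$ always has distinct eigenvalues. The points where
$x$ is diagonal form an irreducible variety $D$ that meets every orbit.
For $y\in D$ the diagonal torus preserves $N(y)$, so $N(y)$ is spanned by
diagonal matrices and by some of the matrix units $E_{il}$, $i\neq l$.
The closed sets $\{y\in D:E_{il}\in N(y)\}$ are permuted transitively by
the permutation matrices. If they all equal $D$, then
$N(y)\supseteq[x,M_{h}]$ everywhere and the remark applies to the powers
of $x$. Otherwise they do not cover $D$, so after shrinking
$N(y)\cap[x,M_{h}]=0$ everywhere. We then apply the remark to the powers
of $x$ and the subbundle $N\oplus[x,M_{h}]$, and add $[x,M_{h}]$ to the
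resulting complement. This gives a complement to $N$ birational to
$Z\times\mathbb{A}^{s+t}$.

If $Y$ is a point, we include in the meaning of ``invariant subbundle''
that $N$ is a sub-bimodule of $M_{h}$; this is the only case of a point
for which the first part is asserted or used. Then $N$ is $M_{h}$ or $0$,
and the complement is a point or $M_{h}$.

For the second part, if $h=1$ then $Y$ is rational and the action is
trivial. If $h>1$, the condition on stabilisers forces $Y$ to be
birational to some $Z\times\mathbb{A}^{s}$. Then
$ph^{2}\geq2h^{2}-h>h^{2}$, so $p\geq2$. Writing a pair of matrices as
$(x,z+\sum_{i<h}t_{i}x^{i})$ shows that $M_{h}^{2}$ is $L$-birational to
$Z\times\mathbb{A}^{h}$. By the remark with $N=0$, $Z\times M_{h}$ is
$L$-birational to $Z\times\mathbb{A}^{h^{2}}$. Hence $M_{h}^{p}$ is also
$L$-birational to some $Z\times\mathbb{A}^{s'}$, and $s'=s$ by dimension.
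\end{proof}

\begin{theorem}
\label{th:one}
If $r=1$, then a cell $X$ consisting of Schur points has an elementary
$L$-slice.
\end{theorem}
\begin{proof}
We may assume that $X$ is prepared. Let $P$ be $X_{j}$ or $P_{j}$. Call a
smooth irreducible $L$-invariant locally closed subvariety $Y$ of $P$ a
\definition{transversal} if
\begin{enumerate}
\item[(i)] no two points of $Y$ lie in the same $U$-orbit, and
\item[(ii)] $T_{y}P=T_{y}Y+[J,y]$ for every $y\in Y$.
\end{enumerate}
Both conditions survive shrinking $Y$. The second says that the action
map $U\times Y\rightarrow P$ is smooth. In particular this map is
dominant, so $Y$ meets every non-empty $G$-invariant open subset of $P$.

We construct an elementary transversal $Y_{j}$ of $X_{j}$ by induction,
starting from the point $Y_{0}=X_{0}$. At a bound step we take the
preimage of $Y_{j-1}$ in $X_{j}$.

Suppose that step $j$ is free. We apply lemma \ref{lem:elem} to the
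restriction of $N_{j}$ to $Y_{j-1}$. If $Y_{j-1}$ is a point $y$, we must
check that $N_{j}(y)$ is a sub-bimodule. In that case $y$ and
$\tilde{y}=(y,0)$ are fixed by $L$ and so commute with $S$. Hence
$SJ_{y}S=J_{y}$ and $s[u,\tilde{y}]s'=[sus',\tilde{y}]$ for $s,s'\in S$,
as required. Thus, after shrinking $Y_{j-1}$, we obtain an elementary
complement
\begin{equation*}
C\subseteq Y_{j-1}\times B_{j}\subseteq P_{j}.
\end{equation*}

This is a transversal of $P_{j}$. If $(y,c)$ and $(y',c')$ in $C$ lie in
one $U$-orbit, then $y=y'$ by induction, and then
$c'-c\in N_{j}(y)\cap C(y)=0$ by lemma \ref{lem:cell}. This is (i). The
space $T_{(y,c)}C+[J,(y,c)]$ projects onto $T_{y}X_{j-1}$ by induction,
and it contains $C(y)+N_{j}(y)=B_{j}$, which is the kernel of the
projection. This is (ii). We put $Y_{j}=C\cap X_{j}$.

Finally let $Y=Y_{\ell}$. The smooth morphism
$G\times^{L}Y=U\times Y\rightarrow X$ is injective, by (i) and because
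$J_{x}=0$ at a Schur point. It is therefore an open immersion.
\end{proof}

\section{The reduction step}
\label{euclid}

We now suppose that $r>1$. The idea is to look at the first step of a
cell at which the idempotents $e_{i}$ cease to lift to the algebras
$A_{x}$. The obstruction to lifting them is the rectangular matrix we
want.

\begin{lemma}
\label{lem:edge}
Let $r>1$ and let $X$ be a prepared cell consisting of Schur points. Then
there are a free step $j$, with $B_{j}\cong\Hom(V_{a},V_{b})$ and
$a\neq b$, and a $G$-equivariant morphism
$\phi\colon P_{j}\rightarrow B_{j}$ such that
\begin{equation*}
\phi(\tilde{x}+m)=\phi(\tilde{x})+m\qquad
\text{for all }\tilde{x}\in P_{j},\ m\in B_{j}.
\end{equation*}
\end{lemma}
\begin{proof}
Say that a point $x$ \definition{splits} if every $e_{i}$ lies in
$A_{x}+J$. This means that the dimensions of the spaces (\ref{eq:dims})
differ by $r$, so in each $X_{j}$ either all points split or none does.
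The point of $X_{0}$ splits, and Schur points do not. Choose $j$ such
that the points of $X_{j-1}$ split and those of $X_{j}$ do not, and write
$B_{j}=\Hom(V_{a},V_{b})$. A bound step preserves stabilisers and hence
the algebras $A_{x}$, so step $j$ is free.

Let $W^{\circ}$ be the set of points of $X_{j-1}$ that commute with every
$e_{i}$. It is not empty. Indeed, given $x\in X_{j-1}$, we can lift
idempotents modulo the nilpotent ideal $J_{x}$ to find orthogonal
idempotents $f_{i}\in A_{x}$ with $f_{i}\equiv e_{i}$ modulo $J$. Then
$u=\sum_{i}e_{i}f_{i}$ lies in $U$ and $uf_{i}=e_{i}u$, so
$u\cdot x\in W^{\circ}$. Moreover $W^{\circ}$ is the fixed set of the
centre of $L$ in $X_{j-1}$. By the first part of lemma \ref{lem:cell}, it
is therefore $L$-isomorphic to an open subset of a linear representation
on which the centre acts trivially.

Take $x\in W^{\circ}$ and a point $\tilde{x}=(x,m)$ of $X_{j}$ over it.
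Then $[e_{i},\tilde{x}]=[e_{i},m]$. If this lies in $N_{j}(x)$, then
$e_{i}-u_{i}\in A_{\tilde{x}}$ for some $u_{i}\in J_{x}$. Since
$\tilde{x}$ does not split, some $[e_{i},m]$ lies outside $N_{j}(x)$. It
follows both that $a\neq b$ and that $N_{j}(x)\neq B_{j}$. By lemma
\ref{lem:rank}, the bundle $N_{j}$ has rank zero over $W^{\circ}$, and so
$N_{j}=0$.

Now let $\tilde{x}$ be any point of $P_{j}$, lying over $x\in X_{j-1}$.
Choose $g\in A_{x}\cap(e_{b}+J)$ and define
\begin{equation*}
\phi(\tilde{x})=[g,\tilde{x}]\in B_{j}.
\end{equation*}
Two choices of $g$ differ by an element of $J_{x}$, so they give the same
value because $N_{j}=0$. The conditions on $g$ form a consistent linear
system of constant rank, so locally $g$ can be chosen to depend regularly
on $x$; hence $\phi$ is a morphism. It is equivariant because conjugation
by $G$ preserves $e_{b}+J$. Finally $[g,m]=[e_{b},m]=m$ for all
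$m\in B_{j}$.
\end{proof}

\begin{theorem}
\label{th:euclid}
Let $r>1$ and let $X$ be a cell consisting of Schur points. Then there
are a proper subalgebra $A'$ of $A$ with $h(A')=h(A)$ and an
$(A')^{*}$-slice $X'$ of $X$ which is a cell in the $A'$-bimodule $M$.
\end{theorem}
\begin{proof}
Prepare $X$ and take $j$ and $\phi$ from lemma \ref{lem:edge}. Together
with the projection, $\phi$ gives an isomorphism of $G$-varieties
\begin{equation}
\label{eq:product}
P_{j}\cong X_{j-1}\times B_{j}.
\end{equation}

Fix $m\in B_{j}=\Hom(V_{a},V_{b})$ of maximal rank and let $A'=A_{m}$.
This subalgebra contains $J$ but not $e_{b}$. Its image in $S$ is defined
by the equation $g_{b}m=mg_{a}$. If $m$ is injective, a solution
$(g_{a},g_{b})$ amounts to an endomorphism of $V_{b}$ preserving the
image of $m$. If $m$ is surjective, it amounts to an endomorphism of
$V_{a}$ preserving the kernel. So the sizes of $A'$ are those of $A$ with
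$n_{a},n_{b}$ replaced by $\min(n_{a},n_{b}),|n_{a}-n_{b}|$, a zero being
omitted. Thus $h(A')=h(A)$.

The orbit $O$ of $m$ is the open set of maps of maximal rank. The
differential $g\mapsto[g,m]$ of the orbit map is surjective, so
$O\cong G/(A')^{*}$. Since $X_{j}$ is open in $P_{j}$, the composite
$X\rightarrow X_{j}\xrightarrow{\phi}B_{j}$ maps a non-empty invariant
open subset of $X$ to $O$. Its fibre $X'$ over $m$ is therefore an
$(A')^{*}$-slice of $X$.

It remains to examine the images $X'_{i}$ of $X'$ in $M/F_{i}$. We have
$X'_{j}=X_{j}\cap\phi^{-1}(m)$, which by (\ref{eq:product}) projects
isomorphically onto an open subset of $X_{j-1}$. Hence $X'_{i}$ is open
in $X_{i}$ for $i<j$, while for $i>j$ it is the preimage of $X'_{j}$ in
$X_{i}$. So step $j$ has become bound, every other step is of the same
kind as before, and $X'$ is a cell.
\end{proof}

\section{Moduli spaces of representations of quivers}
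\label{finally}

We first combine the last two sections to obtain a result on bimodules,
and then specialise it to quivers. For quivers, the description of matrix
normal form by a slice already appears in lemma 3.3 of \cite{SchP2}.

\begin{theorem}
\label{th:bimodule}
Let $M$ be an $A$-bimodule containing a Schur point. Put $h=h(A)$ and
$p=1+(\dim M-\dim A)/h^{2}$. Then $A$ has a subalgebra isomorphic to
$M_{h}$ such that, for its unit group $Gl_{h}$, there is a $Gl_{h}$-slice
$Y$ of $M$ which is $Gl_{h}$-birational to $M_{h}^{p}$. If $h>1$ then
$p\geq2$.
\end{theorem}
\begin{proof}
The Schur points form an invariant open subset of $M$, which is a cell
for the chain $M\supseteq0$. A Schur point remains one over any
subalgebra. So we may apply theorem \ref{th:euclid} repeatedly, lowering
the dimension of the algebra each time, until we reach an algebra with a
single size. That size is $h$. Theorem \ref{th:one} now gives an
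elementary $Gl_{h}$-slice $Y$ of the last cell. It is a slice of $M$, its
points have stabiliser $k^{*}$, and
\begin{equation*}
\dim Y=\dim M-\dim A+h^{2}=ph^{2}.
\end{equation*}
The number $p$ is an integer because $h^{2}$ divides the dimension of
every simple $A$-bimodule. The second part of lemma \ref{lem:elem}
completes the proof.
\end{proof}

\begin{theorem}[Schofield]
\label{th:complete}
Let $\alpha$ be a Schur root for any finite quiver $Q$, and put
$h=\hcf_{v}(\alpha(v))$ and $p=1-\langle\alpha/h,\alpha/h\rangle$. Then
$\alpha$ is reducible to matrix normal form, and every moduli space for
$\alpha$ has function field $k(M_{h}^{p})^{PGl_{h}}$.
\end{theorem}
\begin{proof}
Composition of linear maps makes $M=R(Q,\alpha)$ a bimodule over
$A=\prod_{v}M_{\alpha(v)}(k)$. Here $G=Gl_{\alpha}$, $A_{x}=\End(R_{x})$,
$h(A)=h$ and $\dim A-\dim M=\langle\alpha,\alpha\rangle$. Let $Y$ be the
slice given by theorem \ref{th:bimodule}. Since
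$Gl_{\alpha}\times^{Gl_{h}}Y$ is open in $R(Q,\alpha)$,
\begin{equation*}
k(R(Q,\alpha))^{Gl_{\alpha}}\cong k(Y)^{Gl_{h}}
\cong k(M_{h}^{p})^{PGl_{h}}.
\end{equation*}
For the same reason, a general representation is isomorphic to $R_{y}$
for some $y\in Y$, and $R_{y}\cong R_{y'}$ exactly when $y$ and $y'$ lie
in one $Gl_{h}$-orbit. The group $Gl_{h}\subseteq Gl_{\alpha}$ acts on
the bundles $Y\times k^{\alpha(v)}$ of this family, and the weight is $1$
because $M_{h}$ and $A$ have the same identity.

It only remains to shrink $Y$ so that it is affine and the action of
$PGl_{h}$ is free. This is clear for $h=1$. For $h>1$ we have $p\geq2$,
so the tuples that generate $M_{h}$ form a non-empty open subset of
$M_{h}^{p}$. On this subset $PGl_{h}$ acts freely, with orbits that are
closed in $M_{h}^{p}$ \cite{Artin}. Shrink $Y$ so that it is identified
with an open set of such tuples. The invariants of a reductive group
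separate disjoint closed invariant subsets of an affine variety
\cite{GIT}, so some non-zero invariant polynomial $f$ vanishes outside
$Y$. We replace $Y$ by the set where $f\neq0$.
\end{proof}

The rationality statements of \cite{Sch} now follow, as they do there, by
quoting what is known about matrices. We state them over $\mathbb{C}$;
the deduction is the same over any $k$ for which the quoted results hold.

\begin{theorem}
\label{rat}
Let $k=\mathbb{C}$ and let $\alpha$ and $h$ be as above. A moduli space
for $\alpha$ is rational if $h\leq4$, stably rational if $h$ divides
$420$, and retract rational if $h$ is square-free.
\end{theorem}
\begin{proof}
The field $\mathbb{C}(M_{h}^{p})^{PGl_{h}}$ has the stated property in
each case; see the survey \cite{leB}. Apply theorem \ref{th:complete}.
\end{proof}

\end{document}
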